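\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\title{Any Nonholonomic System has a Smooth Repulsive Stabilizing Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Every bracket generating distribution on an $n$-manifold can be
stabilized by a static feedback that is smooth outside a closed set of
dimension at most $n-1$, and whose trajectories avoid this set at all
positive times. This answers a question of Rifford and Tr\'elat. The
same holds for every small-time locally controllable control-affine
system with the Lie rank condition, and for complete systems the
feedback is almost time-optimal. The underlying fact concerns the
regularity of the distance: a uniformly small conformal change of a
sub-Riemannian metric, smooth away from a given point, removes all
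singular minimizers issued from that point and makes the distance
smooth outside such a set.
\end{abstract}

\subsection*{1. Preliminaries}

Let $X_0,\ldots,X_m$ be smooth (i.\,e. $C^\infty$) vector fields on a
connected $n$-dimensional manifold $M$, and let $U$ be the closed unit
ball of $\mathbb R^m$. We study the system
$$
\dot x=f(x,u)=X_0(x)+\sum_{i=1}^m u_iX_i(x),\qquad u\in U. \eqno (1)
$$
Fix a point $q_0$ with $X_0(q_0)=0$, and let $T(q)$ be the infimum of
the times in which $q$ can be steered to $q_0$. Two assumptions are in
force throughout.
\begin{description}
\item[\rm(A)] The fields $X_0,\ldots,X_m$ and their iterated Lie
brackets span $T_qM$ at every $q\in M$.
\item[\rm(B)] $T$ is finite on $M$, and $T(q)\to0$ as $q\to q_0$.
\end{description}
The second half of (B) is small-time local controllability. The first
half can then be arranged by replacing $M$ with the open set
$\{T<\infty\}$. For real-analytic systems (A) follows from (B) by
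Nagano's theorem. We call the system {\it complete} if the sets
$\{T\le t\}$ are relatively compact.

The main example is a bracket generating distribution
$\Delta\subset TM$ with a sub-Riemannian metric $g$ and distance
$\delta$. One can choose $X_1,\ldots,X_m$ so that
$u\mapsto\sum u_iX_i(q)$ maps $U$ onto the unit ball of $\Delta_q$ for
all $q$ (see \cite[Ch.\,3]{ABB}). With $X_0=0$ we get
$T=\delta(q_0,\cdot)$, and (B) is the Rashevskij--Chow theorem.

It is convenient to reverse time, so that everything starts at $q_0$.
Put $Y_i=-X_i$, $F=-f$, and $h_i(\lambda)=\langle\lambda,Y_i\rangle$
for $\lambda\in T^*M$. A {\it path} is a solution of
$\dot\gamma=F(\gamma,u)$, $\gamma(0)=q_0$, on a compact interval, taken
together with its control. An {\it arc} is the restriction of a
solution to an interval of positive length.

Fix $\kappa\in(0,1]$. A {\it cost} is a function
$$
L(q,u)=a(q)+\langle\alpha(q),u\rangle-\kappa\sqrt{1-|u|^2}\ \ge\ 1,
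$$
where $a:M\to\mathbb R$ and $\alpha:M\to\mathbb R^m$ are continuous on
$M$ and smooth on $M\setminus\{q_0\}$. The cost of a path is
$\int L\,dt$, and $V(q)$ is the infimum of the costs of the paths that
end at $q$; the duration is free. We always require the sets
$\{V\le c\}$ to be relatively compact. A path that realizes $V$ is a
{\it minimizer}.

As $L$ is convex in $u$, Filippov's argument applies. A sequence of
paths of bounded cost has a subsequence whose durations converge, whose
trajectories converge uniformly and whose controls converge weakly; the
cost is lower semicontinuous under this convergence. So minimizers
exist and $V$ is lower semicontinuous. It is also upper semicontinuous:
a control that steers $q$ to $q_0$ in (1) steers nearby points close to
$q_0$, and (B) does the rest at a small cost. Thus $V$ is continuous
and proper, it vanishes only at $q_0$, and limits of minimizers are
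minimizers. A minimizer never returns to $q_0$, and its initial pieces
are minimizers.

Consider an arc of a minimizer near which $L$ is smooth. By the
Pontryagin maximum principle \cite[Ch.\,12]{AgSa}, there are $\nu\ge0$
and $\lambda(t)\in T^*_{\gamma(t)}M$, not both zero, such that in local
coordinates
$$
\begin{gathered}
\dot\lambda=-\lambda\,\partial_qF(\gamma,u)+\nu\,\partial_qL(\gamma,u),\\
\langle\lambda,F(\gamma,u)\rangle-\nu L(\gamma,u)=
\max_{v\in U}\bigl(\langle\lambda,F(\gamma,v)\rangle-\nu L(\gamma,v)\bigr)=0 .
\end{gathered}\eqno (2)
$$
If $\nu>0$, we may take $\nu=1$. Writing $h=(h_1,\ldots,h_m)$, we then
find that $\lambda(\cdot)$ is a trajectory of a smooth Hamiltonian $H$,
that it lies in $\{H=0\}$, and that it determines the control:
$$
H=h_0-a+\sqrt{\kappa^2+|h-\alpha|^2},\qquad
u(\lambda)=\frac{h-\alpha}{\sqrt{\kappa^2+|h-\alpha|^2}} .
$$
Such trajectories, and their projections to $M$, are called {\it
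extremals}. Along an extremal $|u|<1$ and
$\langle\lambda,\dot\gamma\rangle=L>0$; in particular
$\dot\gamma\ne0$.

An arc is {\it singular} if the equation
$\dot\eta=-\eta\,\partial_qF(\gamma,u)$ has a nonzero solution along it
with $h_0(\eta)\equiv\cdots\equiv h_m(\eta)\equiv0$. In the
sub-Riemannian case these are the usual singular, or abnormal, curves.
Three facts follow from the definition.

i) If $\nu=0$ in (2), then every arc on which $|u|<1$ is singular.

ii) Two extremals that project onto the same nonsingular arc coincide.
Indeed, they have the same $h$ and the same $h_0$, so their difference
is a solution $\eta$ as above.

iii) A nonsingular arc of an extremal can be included in a smooth
$n$-parameter family of arcs, with the same initial point, whose final
points depend on the parameters by a local diffeomorphism. The same is
true with the two ends interchanged. Indeed, a covector that annihilates
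all first variations of the control and of the duration gives a solution
$\eta$ as above.

Suppose now that $L$ is smooth on all of $M$. The set
$C=\{H=0\}\cap T^*_{q_0}M$ is a smooth hypersurface in $T^*_{q_0}M$.
Let $\lambda(\theta,t)$ be the extremal with initial value
$\theta\in C$, let $\mathcal E(\theta,t)$ be its projection to $M$, and
let $A(\theta,t)$ be the cost of the path $\mathcal E(\theta,\cdot)$ on
$[0,t]$. The map $\lambda$ is an immersion of an open set
$\mathcal D\subset C\times(0,\infty)$, and the first variation formula
reads
$$
dA=\langle\lambda,d\mathcal E\rangle . \eqno (3)
$$

\subsection*{2. Statements}

A feedback is a map $k:M\to U$. Its {\it trajectories} are the
Carath\'eodory solutions, that is, the locally absolutely continuous
curves with $\dot x=f(x,k(x))$ almost everywhere. Hausdorff dimension
is taken with respect to a Riemannian metric.

\begin{theorem}
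Assume {\rm(A)} and {\rm(B)}. There exist a relatively closed set
$S\subset M\setminus\{q_0\}$ of Hausdorff dimension at most $n-1$, a
Borel feedback $k$ with $k(q_0)=0$, and a proper continuous function
$W\ge0$ vanishing only at $q_0$, with the following properties.
\begin{description}
\item[\rm(i)] $k$ and $W$ are smooth outside $S\cup\{q_0\}$, and $W$ is
locally semiconcave on $M\setminus\{q_0\}$.
\item[\rm(ii)] A trajectory starts from every point. Along every
trajectory $x(\cdot)$ the function $W$ decreases until $q_0$ is reached.
This happens no later than at time $W(x(0))$, and the trajectory then
stays at $q_0$.
\item[\rm(iii)] Every trajectory satisfies $x(t)\notin S$ for all $t>0$.
\item[\rm(iv)] If the system is complete and $\varepsilon>0$ is given,
then one can have $W\le(1+\varepsilon)T$.
\end{description}
\end{theorem}

By Brockett's obstruction \cite{Br}, a distribution $\Delta\ne TM$ has
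no continuous stabilizing section. One may let the feedback depend on
time \cite{Co}, or allow discontinuities \cite{Su,CLSS,AnBr}; the patchy
feedbacks of \cite{AnBr} are even almost time-optimal. In the
discontinuous constructions, however, trajectories are allowed to meet
the discontinuity set. Rifford \cite{Ri1} introduced the notion of a
{\it smooth repulsive stabilizing} feedback: one that is locally
bounded, is smooth outside a closed set, stabilizes in the sense of
Carath\'eodory, and satisfies (iii). He constructed such feedbacks
locally for driftless systems in dimension three \cite{Ri2}.

Rifford and Tr\'elat \cite{RiTr2} asked whether every bracket generating
distribution has one. They proved that it does if it carries a metric
without nonconstant singular minimizers, and also in the
three-dimensional Martinet case. The former hypothesis fails for every
smooth metric on many distributions, for instance on those of Engel type
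\cite{LiSu}. As far as we know, the general question has remained open.

\begin{corollary}
Every bracket generating distribution on a connected manifold has, for
every $q_0$, a smooth repulsive stabilizing section whose singular set
has Hausdorff dimension at most $n-1$.
\end{corollary}

The natural candidate for $W$ is the sub-Riemannian distance. Agrachev
\cite{Ag} proved that $\delta(q_0,\cdot)$ is smooth on an open dense
set. That result gives no bound on the size of the complement, and it
does not keep minimizers out of it. Both difficulties come from singular
curves; see \cite{Ri3,RiRo} for recent results under assumptions on
them. Sard's theorem does not dispose of these curves, since they may
reach every point of the manifold \cite{LRT}. Our second theorem says
that a small change of the metric does dispose of the minimizing ones.

\begin{theorem}
Let $(M,\Delta,g)$ be a complete sub-Riemannian manifold, $q_0\in M$ and
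$\varepsilon>0$. There is a continuous function
$\varphi:M\to[1,1+\varepsilon]$, smooth on $M\setminus\{q_0\}$, such
that the metric $\varphi^2g$ has the following properties.
\begin{description}
\item[\rm(i)] No length-minimizer starting at $q_0$ contains a singular
arc.
\item[\rm(ii)] On $M\setminus\{q_0\}$ the distance from $q_0$ is locally
semiconcave, and it is smooth outside a relatively closed set $S$ of
Hausdorff dimension at most $n-1$.
\item[\rm(iii)] A length-minimizer starting at $q_0$ can meet $S$ only
at its final point.
\end{description}
\end{theorem}

If short minimizers are ignored, then the factor can be smooth
everywhere and can serve all initial points at once.

\begin{theorem}
Let $M$ be compact and $r,\varepsilon>0$. There is a smooth function
$\varphi:M\to[1,1+\varepsilon]$ such that no length-minimizer of
$\varphi^2g$ joining points with $\delta(x,y)\ge r$ is singular. For a
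residual set of continuous metrics on $\Delta$, in the uniform topology,
no nonconstant length-minimizer is singular.
\end{theorem}

By \cite{LiSu}, one cannot in general ask for smoothness of $\varphi$ at
$q_0$ in Theorem~2, or let $r$ be zero in the first statement of
Theorem~3.

\subsection*{3. Proofs}

The plan is as follows. For a generic smooth cost, $V$ is smooth on an
open dense set. Inside this set we choose a closed set $K$, a union of
petals filled with minimizers, that is easy to reach at every scale near
$q_0$. Then we raise the cost slightly outside $K$. All minimizers of
the new cost are forced to begin inside $K$, and this makes them
extremals that belong to a single smooth family.

We start with a genericity statement for a fixed system. Results of this
kind for generic systems are due to Bonnard and Kupka \cite{BoKu} and to
Chitour, Jean and Tr\'elat \cite{CJT}.

\begin{lemma}
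Let $L$ be smooth on an open set $M'\subset M$, and let $e$ be a
continuous function on $M'$ with $0\le e<L$. There are smooth functions
$a_1,\alpha_1$ on $M'$ with $|a_1|+|\alpha_1|\le e$ such that no
extremal of $L+a_1+\langle\alpha_1,u\rangle$ has a singular arc in
$\{e>0\}$. If $\alpha=0$ and $\mathrm{span}\{X_1,\ldots,X_m\}$ has
constant rank, then one can take $\alpha_1=0$.
\end{lemma}
{\bf Proof.} Suppose that an extremal $\lambda$ of some smooth pair
$(a,\alpha)$ has a singular arc, with covector $\eta$. For a word $I$ in
the letters $0,\ldots,m$ define $Y_{jI}=[Y_j,Y_I]$ and
$h_I(\eta)=\langle\eta,Y_I\rangle$. Then
$$
\frac d{dt}h_I(\eta)=h_{0I}(\eta)+\langle u(\lambda),b(\eta)\rangle
=:\Phi_I,\qquad b=(h_{1I},\ldots,h_{mI}).
$$
All $h_I$ with $|I|=1$ vanish on the arc, and by (A) some $h_I$ does
not. Hence there is a word $I$ such that $h_I\equiv0$, while at some
moment $h_{jI}\ne0$ for some $j\in\{0,\ldots,m\}$. Since
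$\Phi_I\equiv0$, we have $b\ne0$ at that moment.

Work in a chart. The pair $(\lambda,\eta)$ satisfies an ordinary
differential equation that involves the 1-jet of $(a,\alpha)$. So the
$j$-th time derivative $\Phi_I^{(j)}$ is a smooth function of
$q,\lambda,\eta$ and of the $j$-jet of $(a,\alpha)$ at $q$. We have
$$
\dot h_i(\lambda)=\langle\lambda,[F,Y_i]\rangle+Y_ia+\langle Y_i\alpha,u\rangle .
$$
The Jacobian matrix of $u$ with respect to $h-\alpha$ is symmetric and
positive definite. Let $c\ne0$ be the image of $b$ under this matrix,
and $Y_c=\sum c_iY_i$. The terms of $\Phi_I^{(1)}$ that contain
derivatives of $a$ and $\alpha$ are
$$
Y_ca+\langle Y_c\alpha,u\rangle-\langle F\alpha,c\rangle . \eqno (4)
$$
If $F\ne0$, then (4) is a nonzero linear form in $(da,d\alpha)$. Indeed,
its first term is nonzero when $Y_c\ne0$, and only its last term remains
when $Y_c=0$. The part of $\Phi_I^{(j)}$ of order $j$ in $(a,\alpha)$ is
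obtained by differentiating $(da,d\alpha)$ in (4) $j-1$ times in the
direction $F$, so it is a nonzero linear form as well.

Take $N=3n+1$. On the open set where $F\ne0$ and $b\ne0$, the equations
$\Phi_I^{(1)}=\cdots=\Phi_I^{(N)}=0$ are therefore independent. They
define a submanifold of codimension $N$ in the product of the jet space
$J^N$ with the $2n$-dimensional space of $(\lambda,\eta)$. Its
projection to $J^N$ is a smooth image of a manifold of dimension less
than $\dim J^N-n$. Taking all $I$ and countably many charts, we obtain
countably many compact pieces $Z$ of such images, lying over $\{e>0\}$.
It is enough that the $N$-jet of the perturbed pair avoid every $Z$.

The pairs $(a_1,\alpha_1)$ with $|a_1|+|\alpha_1|\le e$ form a closed
subset of the Fr\'echet space of smooth maps. Avoiding one $Z$ is an
open condition on them. It is also dense. To see this, multiply the pair
by a constant slightly less than 1, and add a small polynomial of degree
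at most $N$ times a cut-off function that equals 1 near the projection
of $Z$ to $M$. The polynomials for which the jet meets $Z$ form a null
set, by the dimension count above. Baire's theorem now gives the first
assertion.

In the constant rank case with $\alpha=0$, we may locally rotate the
controls so that some of the fields $Y_1,\ldots,Y_m$ are independent and
the others vanish identically, and then drop the latter. This changes
neither the extremals nor their singular arcs. Now $Y_c\ne0$, so the
argument works with $a$ alone. $\quad\square$

\medskip
The next two lemmas are versions of classical facts about cut loci. They
will be used for two different costs. So let $L$ be any cost, and let
$\lambda:\mathcal D\to T^*M$ be an immersion of an open subset of
$C\times(0,\infty)$ such that each $\lambda(\theta,\cdot)$ is an
extremal issued from $\theta$ and (3) holds. A point $q\ne q_0$ is {\it
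good} if it has a neighborhood such that every minimizer ending there is
a path $\mathcal E(\theta,\cdot)$ on $[0,t]$, with $(\theta,t)$ in a
fixed compact subset of $\mathcal D$. A good point is {\it smooth} if it
has only one minimizer and the corresponding $(\theta,t)$ is a regular
point of $\mathcal E$. Let $\Sigma$ denote the set of smooth points.

\begin{lemma}
The set $\Sigma$ is open, $V$ is smooth on it, and $d_qV$ is the final
covector of the minimizer that ends at $q\in\Sigma$. The good points
outside $\Sigma$ form a set of Hausdorff dimension at most $n-1$.
\end{lemma}
{\bf Proof.} Let $q\in\Sigma$ have parameters $(\theta,t)$. By
compactness, the parameters of minimizers ending near $q$ are close to
$(\theta,t)$. So they are given by the local inverse of $\mathcal E$,
and $V=A\circ\mathcal E^{-1}$ near $q$. Formula (3) gives $dV$.

The critical values of $\mathcal E$ form a set of dimension at most
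$n-1$, by the Sard--Federer theorem \cite[3.4.3]{Fe}. Cover the regular
points of $\mathcal E$ by countably many open sets on which it is a
diffeomorphism; each gives a smooth function $A\circ\mathcal E^{-1}$. A
good point that is neither smooth nor a critical value has two
minimizers. Their final covectors differ, because an extremal is
determined by its final covector. Hence two of our functions take the
same value at this point and have different differentials there. Such
points lie on countably many hypersurfaces. $\quad\square$

\begin{lemma}
Let $\gamma=\mathcal E(\theta,\cdot)$ be a minimizer on $[0,t_1]$ with
no singular arcs, and let $\gamma(t)$ be good for $0<t\le t_1$. If one
of these points is smooth, then $\gamma(t)$ is smooth for all
$t\in(0,t_1)$.
\end{lemma}
{\bf Proof.} The set of $t\in(0,t_1)$ with $\gamma(t)\in\Sigma$ is open
and nonempty. Let $t_*\in(0,t_1)$ lie in its closure. Any minimizer that
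ends at $\gamma(t_*)$, followed by $\gamma|_{[t_*,t_1]}$, is a minimizer
that ends at the good point $\gamma(t_1)$. So it is an extremal, and by
ii) it equals $\gamma$. Thus $\gamma(t_*)$ has only one minimizer.

Fix a small $s>0$ and let $|t-t_*|<s$. Apply iii) to the arc of $\gamma$
over $[t_*-2s,t_*-s]$, and continue the varied arcs with the control of
$\gamma|_{[t_*-s,t]}$. This joins $\gamma(t_*-2s)$ to every point $x$
near $\gamma(t)$, at a cost that is smooth in $(x,t)$. We get a smooth
function that touches $V$ from above at $\gamma(t)$, with second
derivatives bounded uniformly in $t$. In the same way, using the arc
over $[t_*+s,t_*+2s]$, we join $x$ to $\gamma(t_*+2s)$ at a smooth cost
$c(x,t)$. The function $V(\gamma(t_*+2s))-c(x,t)$ touches $V$ from below
at $\gamma(t)$.

Therefore, in a chart, the Hessians of $V$ at the smooth points
$\gamma(t)$ with $t$ near $t_*$ are bounded. Near the corresponding
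parameters we have $\lambda=dV\circ\mathcal E$. So
$|D\lambda\,v|\le\mathrm{const}\,|D\mathcal E\,v|$ at $(\theta,t)$, for
all tangent vectors $v$. This inequality passes to the limit $t\to t_*$.
Since $\lambda$ is an immersion, $(\theta,t_*)$ is a regular point of
$\mathcal E$, and $\gamma(t_*)\in\Sigma$. $\quad\square$

\medskip
We now fix the first cost. If the system is complete, take
$\kappa=\min\{\varepsilon,1\}/4$ and begin with $a=1+2\kappa$,
$\alpha=0$. Otherwise take $\kappa=1$, $\alpha=0$ and a smooth function
$a\ge3+\max_u|f(\cdot,u)|$, where the norm comes from a complete
Riemannian metric. Apply Lemma~1 with $M'=M$ and $e=\kappa$. We obtain a
cost $L$ that is smooth on $M$ and whose extremals have no singular
arcs. In the complete case $1\le L\le1+3\kappa$. From now on
$V,\lambda,\mathcal E,\Sigma$ refer to this cost and to the family of
all its extremals issued from $q_0$.

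\begin{lemma}
The set $\Sigma$ is open and dense in $M$. If a minimizer ends in
$\Sigma$, then all its points other than $q_0$ lie in $\Sigma$.
\end{lemma}
{\bf Proof.} First we show that $q\ne q_0$ is good if it has only one
minimizer $\gamma$ and this minimizer is an extremal. Let $\gamma_j$ be
minimizers whose ends tend to $q$; then $\gamma_j\to\gamma$. Normalize
their multipliers in (2) by $|\lambda_j(0)|+\nu_j=1$. Suppose that
$\nu_j\to0$ along a subsequence. As $F$ is affine in $u$, weak
convergence of the controls lets us pass to the limit in (2), and we get
a solution of (2) along $\gamma$ with $\nu=0$. By i), $\gamma$ is
singular, which is impossible. So $\gamma_j$ is eventually an extremal
with bounded initial covector. By ii), these covectors converge to the
initial covector of $\gamma$. Hence $q$ is good.

Points with this property are dense, by an argument of Rifford and
Tr\'elat \cite{RiTr1} that is also used in \cite{Ag}. In a small
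coordinate ball away from $q_0$ take a smooth function $\psi$ tending to
$-\infty$ at the boundary. Then $V-\psi$ attains its minimum at some
point $q$. A minimizer ending at $q$ also minimizes the cost minus the
final value of $\psi$, with free end in the ball. By the transversality
condition it is the extremal with final covector $d_q\psi$, so it is
unique.

Thus good points form an open dense set, and the first assertion follows
from Lemma~2. If a minimizer ends in $\Sigma$, then its initial pieces
are unique minimizers too. So their ends are good, and Lemma~3 gives the
second assertion. $\quad\square$

\medskip
Let $\widetilde\Sigma$ be the set of parameters $(\theta,t)$ of the
minimizers that end in $\Sigma$. It is open, $\mathcal E$ maps it
diffeomorphically onto $\Sigma$, and it contains $(\theta,s)$ for
$0<s<t$ whenever it contains $(\theta,t)$. A {\it petal} is a set
$$
P=\{\mathcal E(\theta,t):0<t\le\tau(\theta)\},
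$$
where $\tau\ge0$ is a nonzero continuous function on $C$ with compact
support, and $(\theta,\max\tau)\in\widetilde\Sigma$ for all
$\theta\in\mathrm{supp}\,\tau$. A petal lies in $\Sigma$ and is closed
in $M\setminus\{q_0\}$. Its points with $t<\tau(\theta)$ are interior
points. Every $z\in\Sigma$ is interior to a petal on which $V$ exceeds
$V(z)$ by as little as we wish.

For $j\ge1$ put
$$
r_j=2^{-j},\qquad R_j=\{r_j/2\le V\le r_j\},\qquad
\varepsilon_j=2^{-j}\kappa/4 .
$$
Since $L$ is bounded on $R_j\times U$, there is $\tau_j>0$ such that an
arc in $R_j$ that goes from $\{V=r_j/2\}$ to $\{V=r_j\}$ lasts at least
$\tau_j$. Put $\mu_j=\varepsilon_j\tau_j/2$.

Let $V(x)=r_j$. By (A) and Krener's theorem \cite[Ch.\,8]{AgSa}, system
(1) steers $x$ to a set with nonempty interior in arbitrarily small
time. This set meets $\Sigma$, and $V$ is continuous. So there is an arc
from a point $z\in\Sigma$ to $x$ whose cost $c$ satisfies
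$$
V(z)+2c<V(x)+\mu_j , \eqno (5)
$$
and $z$ is interior to a petal contained in $\{V\le2r_j\}$. Using the
same control, we see that the same petal serves all points near $x$.
Finitely many petals therefore serve the whole compact level
$\{V=r_j\}$. Let $K$ be the union of the petals chosen in this way for
all $j$. The union is locally finite in $M\setminus\{q_0\}$, so $K$ has
three properties.

a) $K\subset\Sigma$, and $K\cup\{q_0\}$ is closed.

b) If a minimizer ends in $K$, then all its points other than the two
ends lie in $\mathrm{int}\,K$.

c) Every $x$ with $V(x)=r_j$ is the end of an arc that starts at some
$z\in K$ and satisfies (5).

Call a cost $L'$ {\it adapted} if $L\le L'\le2L$ everywhere and $L'=L$
over $K$. Its value function $V'$ satisfies $V'\ge V$, and by b) we have
$V'=V$ on $K$. The point of the next lemma is that $\mathcal N$ does not
depend on $L'$.

\begin{lemma}
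There is an open set $\mathcal N\supset K$ such that, for every adapted
$L'$, every $L'$-minimizer that ends in $\mathcal N$ meets $K$.
\end{lemma}
{\bf Proof.} Otherwise there are $x\in K$, points $x_i\to x$, adapted
costs $L'_i$, and $L_i'$-minimizers $\gamma_i$ that end at $x_i$ and
avoid $K$. For large $i$ we have $x_i=\mathcal E(\theta_i,t_i)$, where
$(\theta_i,t_i)\in\widetilde\Sigma$ converge to the parameters of $x$.
Fix a small $s>0$. By b), the point $\mathcal E(\theta_i,t_i-s)$ lies in
$K$ for large $i$. Hence $V_i'(x_i)\le V(x_i)+\mathrm{const}\cdot s$.

As $s$ is arbitrary and $L\le L_i'$, the $L$-costs of $\gamma_i$ tend to
$V(x)$. So $\gamma_i$ converge to the unique $L$-minimizer that ends at
$x$. This minimizer passes through $\mathrm{int}\,K$, and then so does
$\gamma_i$ for large $i$, a contradiction. $\quad\square$

\medskip
Now we fix the second cost. Put $O=M\setminus(K\cup\{q_0\})$. Let $e_0$
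be a smooth function on $M$ with $0\le e_0\le\kappa/4$ and
$\{e_0>0\}=O$. Let $\chi_j$ be a smooth function with values in $[0,1]$
that equals 1 on the compact set $R_j\setminus\mathcal N$ and is
supported in $O\cap\{V\le2r_j\}$. The function
$e=e_0+\sum_j\varepsilon_j\chi_j$ is continuous on $M$, smooth on
$M\setminus\{q_0\}$, and at most $\kappa/2$. Apply Lemma~1 on
$M\setminus\{q_0\}$ to $L+e$, with the bound $e/2$. We obtain an adapted
cost $L'$ such that
$$
L+\tfrac12e\ \le\ L'\ \le\ L+\tfrac32e\ \le\ L+\kappa, \eqno (6)
$$
and no extremal of $L'$ has a singular arc in $O$.

\begin{lemma}
Every nonconstant $L'$-minimizer meets $K$.
\end{lemma}
{\bf Proof.} Let $\gamma$ be an $L'$-minimizer that avoids $K$. Its
initial pieces are $L'$-minimizers, so by Lemma~5 it avoids $\mathcal N$
as well. For large $j$ it reaches the level $\{V=r_j\}$; let $x$ be the
first point at which it does. Before arriving at $x$, the path spends
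time at least $\tau_j$ in $R_j\setminus\mathcal N$, where
$L'\ge L+\varepsilon_j/2$. Hence $V'(x)\ge V(x)+\mu_j$. On the other
hand, c) gives
$$
V'(x)\le V'(z)+2c=V(z)+2c<V(x)+\mu_j .
$$
This is a contradiction. $\quad\square$

\medskip
We can now describe all $L'$-minimizers. Let $\Theta$ be the open set of
$\theta\in C$ such that $(\theta,t)\in\widetilde\Sigma$ and
$\mathcal E(\theta,t)\in\mathrm{int}\,K$ for some $t$. By b), the whole
curve $\mathcal E(\theta,s)$, $0<s\le t$, then lies in
$\mathrm{int}\,K$, where $L'=L$. So $\lambda(\theta,\cdot)$ is an
extremal of $L'$ on this interval. Continue it as an extremal of $L'$
for as long as this is possible over $M\setminus\{q_0\}$. We obtain an
immersion $\lambda'$ of an open set
$\mathcal D'\subset\Theta\times(0,\infty)$, with projection
$\mathcal E'$. It satisfies (3) for $L'$, because it does so for small
$t$ and is continued by the Hamiltonian flow. Good and smooth points of
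$L'$ are understood with respect to this family; let $\Sigma'$ be the
set of smooth ones.

\begin{lemma}
Every point of $M\setminus\{q_0\}$ is good for $L'$. An $L'$-minimizer
has no singular arcs, and all its points other than the two ends lie in
$\Sigma'$. The function $V'$ is locally semiconcave on
$M\setminus\{q_0\}$.
\end{lemma}
{\bf Proof.} Let $\gamma$ be a nonconstant $L'$-minimizer on $[0,t_1]$.
If $\gamma(t)\in K$, then $\gamma|_{[0,t]}$ has $L'$-cost
$V(\gamma(t))$. So it is the $L$-minimizer that ends at $\gamma(t)$. By
Lemma~6 and b), there are $\tau\in(0,t_1]$ and $\theta\in\Theta$ such
that $\gamma(t)=\mathcal E(\theta,t)\in\mathrm{int}\,K$ for $0<t<\tau$,
and $\gamma(t)\in O$ for $t>\tau$.

Apply (2) to $L'$ on $[\tau/2,t_1]$. The arc over $[\tau/2,\tau)$ is
nonsingular and has $|u|<1$. So $\nu>0$ by i), and by ii) the resulting
extremal coincides with $\lambda(\theta,\cdot)$ on this arc. Thus
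$\gamma=\mathcal E'(\theta,\cdot)$. Every arc of $\gamma$ contains an
arc that lies in $\mathrm{int}\,K$ or in $O$, so no arc of $\gamma$ is
singular.

Let $\gamma_i$ be $L'$-minimizers whose ends converge to a point other
than $q_0$. A subsequence converges to some $\gamma$ as above. Then
$\gamma_i(\tau/2)\in\mathrm{int}\,K$ for large $i$, and the initial
covector $\theta_i$ of $\gamma_i$ is read off from this point by the
inverse of $\mathcal E|_{\widetilde\Sigma}$. Hence $\theta_i\to\theta$,
and the parameters of $\gamma_i$ converge in $\mathcal D'$. This proves
that all points of $M\setminus\{q_0\}$ are good. The points of
$\mathrm{int}\,K$ belong to $\Sigma'$, because $\mathcal E'=\mathcal E$
near their parameters. So Lemma~3 applies to every $L'$-minimizer.

Finally, let $x$ be close to $\gamma(t_1)$. Solve the equation backward
from $x$ with the control of $\gamma|_{[\tau/2,t_1]}$. We get an arc
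that starts at a point $z(x)\in\mathrm{int}\,K$ and has an $L'$-cost
$c(x)$. The function $V(z(x))+c(x)$ is smooth and touches $V'$ from
above at $\gamma(t_1)$. It depends smoothly on $(\theta,t_1)$, and
locally these parameters range over a compact set. So the second
derivatives of these functions are locally uniformly bounded, and $V'$
is locally semiconcave. $\quad\square$

\medskip\noindent
{\bf Proof of Theorem 1.} Put $W=V'$ and
$S=M\setminus(\Sigma'\cup\{q_0\})$. By Lemmas 2 and 7, $S$ is relatively
closed and has dimension at most $n-1$. We pass from $W$ to a feedback
in the manner of \cite{RiTr2}. For $q\ne q_0$ let $k(q)$ be the final
value of the control of an $L'$-minimizer that ends at $q$. The final
covectors of these minimizers form a compact set that depends upper
semicontinuously on $q$, so the choice can be made Borel. On $\Sigma'$
we have $k(q)=u(d_qW)$, with $u(\cdot)$ computed for $L'$, and this is
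smooth. Put $k(q_0)=0$. This gives (i).

By Lemma~7, a minimizer run backward and followed by rest at $q_0$ is a
trajectory. So a trajectory starts from every point.

Let $x(\cdot)$ be any trajectory, and let $t$ be a moment at which
$x(t)\ne q_0$ and $\dot x(t)=f(x(t),k(x(t)))$. Let $\gamma$ be the
minimizer, of duration $t_1$, that was used to define $k(x(t))$. Then
$x(t+s)=\gamma(t_1-s)+o(s)$ as $s\downarrow0$. Since $W$ is locally
Lipschitz away from $q_0$, it follows that
$$
\frac d{dt}W(x(t))=-L'\bigl(x(t),k(x(t))\bigr)\le-1 \eqno (7)
$$
for almost all $t$ with $x(t)\ne q_0$. So the trajectory reaches $q_0$
by the time $W(x(0))$ and cannot leave it. This proves (ii).

Let $t>0$ and $x(t)\ne q_0$. By (7), the curve $x|_{[0,t]}$ run backward
is an arc of $L'$-cost $W(x(0))-W(x(t))$. Appending it to a minimizer
that ends at $x(t)$, we get a minimizer that ends at $x(0)$. By Lemma~7,
$x(t)\in\Sigma'$, which is (iii). In the complete case (6) gives
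$L'\le1+4\kappa\le1+\varepsilon$, and (iv) follows. $\quad\square$

\medskip\noindent
{\bf Proof of Corollary 1.} Apply Theorem~1 to a family of fields that
spans $\Delta$, with $X_0=0$. Multiply the section $f(q,k(q))$ by a
function $\rho$ that is smooth and positive on $M\setminus\{q_0\}$ and
satisfies $0\le\rho\le\min\{1,W\}$. The new section is locally bounded,
continuous at $q_0$, and smooth outside the closed set $S\cup\{q_0\}$.
Its trajectories are time changes of the old ones. By (7), those that
start outside $q_0$ now tend to $q_0$ without reaching it. So they avoid
$S\cup\{q_0\}$ for all $t>0$. Lyapunov stability follows from the
decrease of $W$. $\quad\square$

\medskip\noindent
{\bf Proof of Theorem 2.} Here $X_0=0$ and the rank is constant, so both
applications of Lemma~1 can be made with $\alpha=0$. Then
$L'=a'-\kappa\sqrt{1-|u|^2}$, where $1+\kappa\le a'\le1+4\kappa$. We have
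$$
\min_{0<s\le1}\frac{a'-\kappa\sqrt{1-s^2}}{s}=\sqrt{(a')^2-\kappa^2}=:\varphi,
\qquad 1\le\varphi\le1+\varepsilon .
$$
Thus the $L'$-cost of a horizontal curve is at least its length in the
metric $\varphi^2g$, with equality for a suitable parametrization. So
$V'$ is the distance from $q_0$ in this metric, and the $L'$-minimizers
are its length-minimizers. Lemmas 2 and 7 give all three assertions.
$\quad\square$

\medskip\noindent
{\bf Proof of Theorem 3.} The first cost $L$ can be taken with
$\alpha=0$, and it does not depend on $q_0$. By the preceding proof it
corresponds to a smooth conformal factor that is at least 1 and as close
to 1 as we wish. We absorb this factor into $g$, and decrease
$\varepsilon$ accordingly. Then, by Lemma~4, a dense set of pairs of
points are joined by a unique length-minimizer that has no singular
arcs.

Take $\rho>0$ with $(4+2\varepsilon)\rho<\varepsilon r$. Choose finitely
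many such minimizers $\Gamma_i$ so that any two points $x,y$ are within
distance $\rho$ of the two ends of some $\Gamma_i$. Let $\varphi_\infty$
equal 1 on $\bigcup\Gamma_i$ and $1+\varepsilon$ elsewhere, and let
$\delta_\infty$ be the distance of $\varphi_\infty^2g$. If
$\delta(x,y)\ge r$, then
$$
\delta_\infty(x,y)\le\delta(x,y)+(4+2\varepsilon)\rho<(1+\varepsilon)\,\delta(x,y). \eqno (8)
$$
Choose smooth functions $\varphi_j\ge1$ that increase to
$\varphi_\infty$.

Suppose that for every $j$ the metric $\varphi_j^2g$ has a singular
length-minimizer $\gamma_j$ whose ends are at $\delta$-distance at least
$r$. Parametrize these curves on $[0,1]$ with constant speed. A
subsequence converges uniformly, with weak convergence of the controls,
to a curve $\gamma$ from $x$ to $y$. The normalized covectors $\eta_j$
also subconverge, so $\gamma$ is singular. For each fixed $l$, the
$\varphi_l$-length of $\gamma$ is at most the lower limit of the
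$\varphi_j$-lengths of $\gamma_j$, which is at most
$\delta_\infty(x,y)$. Letting $l\to\infty$, we see that $\gamma$
realizes $\delta_\infty(x,y)$.

By (8), $\gamma$ has positive length inside $\bigcup\Gamma_i$. So it
passes through two distinct points of one $\Gamma_i$. Between these
points $\delta_\infty=\delta$, and $\Gamma_i$ is the only
$g$-minimizer. Hence $\gamma$ runs along an arc of $\Gamma_i$. This arc
is not singular, a contradiction. So some $\varphi_j$ has the required
property.

The same passage to the limit shows that the continuous metrics having a
singular length-minimizer with ends at $\delta$-distance at least $r$
form a closed set. Smooth metrics are dense, so by the first part this
set is nowhere dense. Taking $r=1,\frac12,\frac13,\ldots$ gives the last
assertion. $\quad\square$

\medskip\noindent {\sl Remark.} Theorems 2 and 3 change the metric. They
do not decide whether the smooth points of a given metric have full
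measure, which is the minimizing Sard conjecture. What they show,
together with Theorem~1, is that this question need not be settled in
order to steer almost optimally by a smooth repulsive feedback.

\end{document}
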